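# Free Fermions in Disguise on a Ring: the Low-Lying Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the bottom of the spectrum of Fendley's uniform chain with periodic boundary conditions. On $M$ sites, the levels at distance $O(M^{-3})$ from the ground state are those of one chiral Majorana fermion with energy unit $21\pi^4/(40M^3)$, and we compute their multiplicities. The proof rests on a monotonicity property of two functional equations, which also identifies the ground state for arbitrary couplings. When $3$ divides $M$, we show that certain symmetry sectors lie at least $M^{-7/5-o(1)}$ above the ground state.

## 1 Introduction

Some spin chains have a free fermion spectrum although no Jordan–Wigner transformation makes them quadratic. The basic example is Fendley's chain [6], and its solution has been extended to multispin chains [1] and to many claw-free frustration graphs [4, 5]. This solution needs a boundary. On a ring the chain remains integrable, but the free fermion construction fails and there is no evident $\mathrm U(1)$ symmetry.

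The periodic Hamiltonian acts on $(\mathbb C^2)^{\otimes M}$, $M\ge6$, by
$$H=-\sum_{j\in\mathbb Z_M}w_jh_j,\qquad h_j=\sigma^x_j\sigma^z_{j+1}\sigma^z_{j+2}.$$
Conjugation by $\sigma_j^z$ changes the sign of $w_j$ alone, so we take $w_j>0$. The chain is uniform if all $w_j=1$.

The open uniform chain has exponentially degenerate levels and a gap of order $M^{-3/2}$ [6]. Fendley observed that closing the chain splits the degeneracies. He expected a cubic law for the new excitations and left their computation open. Recently Zheng, Pozsgay and Chen [14] gave an exact solution of the periodic chain and obtained a gap of order $M^{-3}$; see [10] for the periodic clock chain. We thus claim no priority for the exponent $3$, or for describing the periodic spectrum by functional equations. We use no result of [14] and have not compared our formulas with it in detail.

In this paper we prove that the lowest levels of the uniform chain are
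$$E_*+\frac{21\pi^4}{40M^3}\big(n_1+\dots+n_r+o(1)\big),\qquad 0<n_1<\dots<n_r,\quad n_i\equiv M+1 \pmod 2,$$
where $E_*$ is the ground state energy and $r\ge0$. We find their multiplicities and show that no other level occurs on this scale. Nothing is assumed about completeness, about root patterns, or about which solution is the ground state. To our knowledge this is the first proof of the gap asymptotics and the first determination of all levels on this scale. We also obtain a lower bound with the different exponent $7/5$ for some symmetry sectors.

Section 2 derives the functional equations, and Section 3 finds the ground state for arbitrary couplings. Section 4 treats the uniform chain and contains the main results, Theorems 4.6 and 4.7. Section 5 concludes. Three auxiliary proofs are placed in the appendices.

## 2 Conserved charges and functional equations

Call $\alpha:\mathbb Z_M\to\{0,1,3\}$ a *pattern* if $\pi_\alpha(j)=j+\alpha_j$ is a permutation. Its *class* is $\gamma=(n,k)$, where $n=\frac1M\sum\alpha_j$ and $k$ is the number of $3$'s.

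For $n=0,3$ the pattern is constant. For $n=1$ it is a cyclic word in the blocks $1$ and $300$, and for $n=2$ in the blocks $31$ and $330$. Comparing $\pi_\alpha$ with the rotation by $n$, block by block, gives its sign:
$$\operatorname{sgn}(\gamma)=(-1)^{(M-1)n+(n+1)k}.\tag{2.1}$$

Let $w(\alpha)=\prod_{\alpha_j=3}w_j$. Let $W(\alpha)$ be $w(\alpha)$ times the Pauli string with $\sigma^x,\sigma^y,\sigma^z$ at the sites where $\alpha_j=0,1,3$ respectively. Denote by $W_\gamma$ and $N_\gamma$ the sums of $W(\alpha)$ and of $w(\alpha)^2$ over the class $\gamma$.

**Lemma 2.1.** *We have*
$$\sum_{\gamma+\gamma'=2\Gamma}\operatorname{sgn}(\gamma)W_\gamma W_{\gamma'}=\operatorname{sgn}(\Gamma)N_\Gamma,\tag{2.2}$$
$$W_{n,k}W_{n',k'}=(-1)^{n(k'+M)+n'(k+M)}\,W_{n',k'}W_{n,k}.\tag{2.3}$$

*Proof.* We use loop exchanges, as in the dimer systems of [7]. The sites where two patterns $\alpha,\beta$ differ split into the nontrivial cycles $C$ of $\pi_\beta^{-1}\pi_\alpha$. Exchanging $\alpha$ and $\beta$ on one cycle preserves the cycles and the sum of the classes. It multiplies the sign of $\pi_\alpha$ by $(-1)^{|C|-1}$, and $W(\alpha)W(\beta)$ by $(-1)^{|C|}$. The exchange on the cycle containing the smallest site therefore cancels all terms of (2.2) with $\alpha\ne\beta$.

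Call $C$ neutral if the exchange preserves the class of $\alpha$. Then $|C|$ is odd, so the pairs having a neutral cycle cancel on both sides of (2.3).

Patterns are the perfect matchings of a honeycomb graph on the torus $\mathbb R^2/\{(x_1,x_3)\in\mathbb Z^2: M\mid x_1+3x_3\}$. The cycles are disjoint simple loops. The homology class of a loop is the change it makes in the numbers of $1$'s and $3$'s. Hence all non-neutral loops have the same primitive class up to sign.

For a remaining pair, the number $\nu$ of cycles is thus odd exactly when $\gamma\not\equiv\gamma'\pmod2$. The two strings commute up to the sign $(-1)^{\sum|C|}=(-1)^\nu\operatorname{sgn}(\gamma)\operatorname{sgn}(\gamma')$. Inserting (2.1) gives (2.3). ∎

Put $d=\lfloor M/3\rfloor$, $k_0=\lceil M/2\rceil$, $k_1=\lfloor2M/3\rfloor$, $U=W_{1,0}$, $V=(-1)^MW_{0,0}$, and
$$T_k=i^kUW_{1,k}\quad(0\le k\le d),\qquad S_k=VW_{2,k}\quad(k_0\le k\le k_1).$$
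A block $300$ at site $j$ contributes $w_jh_j$ to $T_k$. So the $T_k$ are Fendley's charges, with $T_0=1$ and $T_1=-H$. By (2.3), the operators $T_k,S_k,V$ are Hermitian and commute.

We write a joint eigenvalue as $(t,s,v)$, with $t(y)=\sum t_ky^k$, $s(y)=\sum s_ky^k$ and $v=\pm1$. Let $[f]_+$ be the even part of a polynomial $f$, and set
$$p(y)=\sum_jN_{1,j}y^{2j},\qquad q(y)=\sum_jN_{2,j}y^{2j},\qquad \bar w=\prod_jw_j,\qquad G=d+k_1-k_0+1.$$

**Theorem 2.2.** *The joint eigenvalues are exactly the solutions, with $t_0=1$ and $v^2=1$, of*
$$t(iy)t(-iy)=p+2[s]_+,\qquad s(iy)s(-iy)=q+2v\bar w\,[y^Mt]_+.\tag{2.4}$$
*A simple solution has an eigenspace of dimension $2^{M-G-1}$.*

*Proof.* Take $\Gamma=(1,j)$ and $\Gamma=(2,j)$ in (2.2). Using $UT_kU=(-1)^kT_k$ and $W_{3,M}W_{1,l}=(-i)^{l+M}(-1)^M\bar wVT_l$, we find
$$\sum_k(-1)^{j+k}T_kT_{2j-k}=N_{1,j}+2S_{2j},\qquad \sum_k(-1)^{j+k}S_kS_{2j-k}=N_{2,j}+2\bar wVT_{2j-M}.$$
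These are the coefficients of (2.4). The converse and the dimensions are proved in Appendix A. ∎

**Remark 2.3.** Bilinear equations of this kind occur for the Zamolodchikov model [11]; see also [3]. Note that (2.4) is invariant under $s(y)\mapsto s(-y)$.

## 3 Stable factorization and ground state

We write $f\preceq g$ if $g-f$ has nonnegative coefficients. For an even polynomial $A$ we denote by $A_j$ the coefficient of $y^{2j}$.

If $A\ge0$ on $\mathbb R$, there is a unique polynomial $a=\mathcal H(A)$ with nonnegative coefficients, no zeros in $\operatorname{Re}y>0$, and $a(iy)a(-iy)=A(y)$. (We set $\mathcal H(0)=0$.) Any real $f$ with $f(iy)f(-iy)=A$ is obtained from $\pm a$ by reflecting some zeros in the imaginary axis. Hence $\pm f\preceq a$. For $y>0$, Poisson's formula reads
$$\log a=\mathcal P\log A,\qquad (\mathcal Pu)(y)=\frac1\pi\int_0^\infty\frac{y\,u(\xi)}{y^2+\xi^2}\,d\xi.\tag{3.1}$$
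In the variable $x=\log y$, the operator $\mathcal P$ is convolution with $1/(2\pi\cosh x)$. For $|\zeta|<1$ we have $\mathcal Py^\zeta=y^\zeta/(2\cos\frac{\pi\zeta}2)$.

**Lemma 3.1.** *If $A\preceq A'$ and both are nonnegative on $\mathbb R$, then $\mathcal H(A)\preceq\mathcal H(A')$.*

*Proof.* By uniqueness, $\mathcal H$ is continuous in bounded degree. After adding a small multiple of $1+y^{2n}$, we may assume that both polynomials are positive of degree $2n$. Along the segment joining them, $a$ has all its zeros in $\operatorname{Re}y<0$, and
$$dA_j=2\sum_{k=0}^n(-1)^{j+k}a_{2j-k}\,da_k .$$
This linear map is invertible because $a(y)$ and $a(-y)$ are coprime. For a polynomial with positive coefficients and zeros in the left half-plane, all minors of the Hurwitz matrix $(a_{2j-k})_{j,k\in\mathbb Z}$ are nonnegative [2, 8]. By Cramer's rule, the inverse of our map has nonnegative entries. ∎

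To an even polynomial $A\ge0$ of degree at most $2d$ we attach
$$a=\mathcal H(A),\qquad B=q+2\bar w[y^Ma]_+,\qquad b=\mathcal H(B),\qquad \Phi(A)=p+2[b]_+.\tag{3.2}$$
On polynomials with positive coefficients we use Thompson's metric [12], $\operatorname{dist}(A,A')=\max_j|\log(A_j/A'_j)|$.

**Theorem 3.2.** *For arbitrary positive couplings, $\Phi$ contracts this metric by the factor $1/4$. Let $A^*$ be its fixed point, with attached polynomials $a^*,B^*,b^*$. Then $(a^*,b^*,1)$ is a joint eigenvalue, and $E_*=-a_1^*$ is the ground state energy.*

*For any joint eigenvalue, put $A=t(iy)t(-iy)$ and $a=\mathcal H(A)$. Then $\pm t\preceq a\preceq a^*$ and $\pm s\preceq\mathcal H\big(s(iy)s(-iy)\big)\preceq b^*$. Its energy $E$ satisfies*
$$E-E_*=(a_1-t_1)+\frac1\pi\int_0^\infty\log\frac{A^*}{A}\,\frac{dy}{y^2},\tag{3.3}$$
*and both terms are nonnegative.*

*Proof.* The map $\mathcal H$ is monotone and homogeneous of degree $1/2$, so it halves distances. It enters $\Phi$ twice, and the other operations do not increase distances. The fixed point solves (2.4), so it gives a joint eigenvalue.

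For any joint eigenvalue, (2.4) and Lemma 3.1 give $A\preceq\Phi(A)$. Hence $A\preceq\Phi^n(A)\to A^*$, and the stated inequalities follow. Differentiating (3.1) at $y=0$ gives (3.3). ∎

## 4 Uniform chain and low-lying spectrum

From now on $w_j=1$ and $M$ is large, of fixed parity. The positive constants $c,C$ may depend on fixed parameters, but not on $M$ or $y$.

Counting words in blocks gives $p=\sum\lambda_i^M$ and $q=y^M\sum\mu_i^M$, where the sums run over the roots of
$$\lambda^3-\lambda^2=y^2,\qquad \mu^3-\mu=y.$$
For $y>0$, let $\lambda,\mu>1$ be the positive roots. For $0<\theta\le\frac1{10}$ we put
$$m_0=\frac2{3\pi},\qquad \varepsilon=\frac{m_0M}y,\qquad I_\theta=[M^{3/5},M^{3/2-\theta}].$$
The following elementary facts are proved in Appendix B.

**Lemma 4.1.**

(a) *We have $\mathcal P\log\lambda=\log\mu$ and $\mathcal P\log(y\mu)=\log\lambda-m(y)$. Here $m>0$, $ym(y)\to m_0$ as $y\to\infty$, and $e^{-Mm}\le C(1+\varepsilon)^{-3}$.*

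(b) *We have $p\le3\lambda^M$ and $q\le3(y\mu)^M$. Both $\log(\lambda^M/p)$ and $\log((y\mu)^M/q)$ are at most $C(1+|\log y|)$. The first is bounded for $y\le cM^{3/2}$, and the second for $C/M\le y\le cM^{3/2}$. On $I_\theta$ both are $O(M^{-\infty})$, and so are $(\lambda/\mu^2)^{M/2}$ and $(y\mu/\lambda^2)^{M/2}$.*

(c) *For $M/4\le j\le d$ there is $y_j\in[2,M^{3/2}]$ with $p_jy_j^{2j}\ge cM^{-1/2}y_j^{1/3}\lambda(y_j)^M$.*

(d) *At $y=M^{3/2}$ the top monomials of $p$ and $q$ are at least $c\lambda^M$ and $c(y\mu)^M$.*

Let $Y_1=b^*/\lambda^M$, $Y_2=a^*/\mu^M$ and $\varphi=(1+\sqrt5)/2$.

**Proposition 4.2.** *We have $Y_1\le3e^{-Mm}$, $Y_2\le3$, $A^*\le9\lambda^M$ and $B^*\le9(y\mu)^M$. As functions of $\varepsilon$, the $Y_i$ converge locally uniformly to the unique bounded positive solution of*
$$\log\mathcal Y_1=-\varepsilon+\mathcal PL_2,\qquad\log\mathcal Y_2=\mathcal PL_1,\qquad L_i=\log(1+\mathcal Y_i).\tag{4.1}$$
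*On $[M^{1+\theta},M^{3/2-\theta}]$ both $Y_i$ tend uniformly to $\varphi$.*

*Proof.* By (3.1) and Lemma 4.1(a),
$$\log Y_2=\mathcal P\log\frac{A^*}{\lambda^M},\qquad \log Y_1=-Mm+\mathcal P\log\frac{B^*}{(y\mu)^M}.\tag{4.2}$$
The number $\beta=\max_i\sup Y_i$ is finite by the degrees of $a^*$ and $b^*$. It satisfies $\beta^2\le3+2\beta$, so $\beta\le3$, and the bounds follow.

Suppose $\pm A\preceq A^*$ and $a=\mathcal H(A)$. Then $a(-y)^2\le|a(y)a(-y)|=|A(iy)|\le9\lambda^M$. The same argument applies to $b=\mathcal H(B)$ when $\pm B\preceq B^*$. Hence
$$a(-y)=\mu^MO(M^{-\infty}),\qquad b(-y)=\lambda^MO(M^{-\infty})\qquad\text{on }I_\theta.\tag{4.3}$$
So on $I_\theta$ the two ratios in (4.2) are $1+Y_1$ and $1+Y_2$, up to $O(M^{-\infty})$.

For $y\asymp M$, the complement of $I_\theta$ contributes $o(1)$ to (4.2), by Lemma 4.1(b). The Poisson integrals are locally equicontinuous, and every limit point solves (4.1). Since $\mathcal P1=\frac12$ and $\log(1+e^x)$ is $1$-Lipschitz, the bounded solution is unique.

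Around any points of $[M^{1+\theta},M^{3/2-\theta}]$, the same argument with $I_{\theta/2}$ gives (4.1) without the term $-\varepsilon$. The unique bounded solution of that system is $(\varphi,\varphi)$. ∎

We obtain excited states by reflecting small zeros of $b$. Let
$$\mathcal X=\{A: A(0)=1,\ \tfrac12A^*\preceq A\preceq A^*\},\qquad \mathcal N=\{n\ge1: n\equiv M+1\bmod 2\},$$
and attach $a,B,b$ to $A\in\mathcal X$ by (3.2).

Since $A$ is convex in $y^2$ and $A(M^{-1/2})\le C$, we have $A(z/M)\to1$ for bounded real $z$. Then (3.1) and Lemma 4.1(a), (b) give $a(z/M)\to e^{z/2}$ for $z>0$. As $|a(z/M)|\le3e^{|z|/2}$, the convergence extends to complex $z$. Consequently
$$(z/M)^{-M}B(z/M)\longrightarrow2\big(e^{z/2}+(-1)^Me^{-z/2}\big),\tag{4.4}$$
locally uniformly in $z$ and uniformly on $\mathcal X$.

The zeros of the limit are simple, and $B$ is real and even. So the nonzero zeros of $b$ of size $O(1/M)$ are simple and real. They are the points $-r_n$, $n\in\mathcal N$, with $Mr_n\to\pi n$. For a finite set $F\subset\mathcal N$ we define
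$$R_F=\prod_{n\in F}\frac{y-r_n}{y+r_n},\qquad s=bR_F,\qquad\Psi_F(A)=p+2[s]_+.$$

**Proposition 4.3.** *For fixed $F$ and large $M$, the map $\Psi_F$ has a unique fixed point $A\in\mathcal X$, and $\operatorname{dist}(A,A^*)\le CM^{-11/6}$. The triples $(a,s(\pm y),1)$ are simple solutions of (2.4).*

*Proof.* Write $\Psi_F=\Phi+D$, with $D=2[b(R_F-1)]_+$. The coefficients $D_j$ vanish for $j<M/4$. For $|z|\ge2$ we have $|R_F(z)-1|\le C/(M|z|)$ and $|b(z)|\le b^*(|z|)$. Cauchy's estimate on $|z|=y_j$, with Lemma 4.1(a), (c), gives
$$|D_j|\le Cp_jM^{-1/2}y_j^{-4/3}(1+m_0M/y_j)^{-3}\le CM^{-11/6}p_j.$$

Let $A,A'\in\mathcal X$ be at distance $x$. Then $|b(z)-b'(z)|\le Cx\,b^*(|z|)$. The left side of (4.4) changes by $O(x)$ on compact sets, so $|r_n-r_n'|\le Cx/M$. The same Cauchy estimate now gives $|D_j-D_j'|\le CxM^{-11/6}p_j$.

We also have $\Psi_F(A)\preceq\Phi(A)\preceq A^*$ and $\Phi(A)\succeq2^{-1/4}A^*$. Hence $\Psi_F$ preserves $\mathcal X$ and has Lipschitz constant $\frac14+o(1)$. This gives the fixed point and the bound on its distance from $A^*$.

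Neither $a$ nor $y^{-k_0}s$ has two opposite zeros. The left sides of (2.4) are therefore local diffeomorphisms in $t$ and $s$. Near our solution the system is equivalent to $A=\Psi_F(A)$. Its Jacobian is invertible because $\Psi_F$ is a smooth strict contraction of the box $\mathcal X$. ∎

Denote by $E_F$ the energy of these solutions, and put $\|F\|=\sum_{n\in F}n$ and $\kappa=21\pi^4/40$. In particular $E_\emptyset=E_*$.

**Proposition 4.4.** *For fixed $F$, we have $E_F-E_*=\kappa(\|F\|+o(1))M^{-3}$.*

*Proof.* Let $F\ne\emptyset$, $\eta=\sum_{n\in F}r_n$ and $\delta=2\eta/(m_0M)\asymp M^{-2}$. By Proposition 4.3, the functions
$$u_1=\delta^{-1}\log(A^*/A),\qquad u_2=\delta^{-1}\log(B^*/B)$$
lie between $0$ and $CM^{1/6}$. By (3.1), $a=a^*e^{-\delta\mathcal Pu_1}$ and $b=b^*e^{-\delta\mathcal Pu_2}$.

On $I_{1/10}$ we have $R_F=e^{-\delta\varepsilon(1+o(1))}$, and all three exponents tend to zero. Using (4.3), we obtain uniformly there
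$$u_1=(1+o(1))\,\nu_1(\mathcal Pu_2+\varepsilon)+O(M^{-\infty}),\qquad u_2=(1+o(1))\,\nu_2\,\mathcal Pu_1+O(M^{-\infty}),\tag{4.5}$$
where $\nu_i=Y_i/(1+Y_i)\le\frac34$ and $\nu_1\varepsilon\le C$.

The weight $\omega=\varepsilon^{1/2}+\varepsilon^{-1/2}$ satisfies $\mathcal P\omega=\omega/\sqrt2$. Outside $I_{1/10}$ it exceeds $cM^{1/5}$, so $u_i\le C\omega$ there. Taking the supremum of $u_i/\omega$ in (4.5) shows that $u_i\le C\omega$ everywhere.

The functions $\mathcal Pu_i$ are thus locally equicontinuous in $\varepsilon$. Their limit points are $O(\omega)$ and solve
$$f_1=\mathcal P[n_1(f_2+\varepsilon)],\qquad f_2=\mathcal P[n_2f_1],\qquad n_i=\mathcal Y_i/(1+\mathcal Y_i).\tag{4.6}$$
By Appendix C this solution is unique, and $\int_0^\infty n_1(f_2+\varepsilon)\,d\varepsilon=7\pi^2/60$. In particular $u_1\to n_1(f_2+\varepsilon)$ pointwise.

For $\varepsilon\le1$, the bound $u_1\le C\omega$ is integrable. For $\varepsilon\ge1$ we use $A\ge c\lambda^M$ and $|1-R_F|\le2\eta/y=\delta\varepsilon$. Since $s\preceq b^*$,
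$$A^*-A\le2(b^*-s)\le2\delta b^*(\mathcal Pu_2+\varepsilon),$$
so $u_1\le C(1+\varepsilon)^{-2}$. Dominated convergence in (3.3) gives
$$E_F-E_*=\frac{\delta}{\pi m_0M}\int_0^\infty u_1\,d\varepsilon=\frac{2\eta}{\pi m_0^2M^2}\Big(\frac{7\pi^2}{60}+o(1)\Big).$$
It remains to insert $M\eta\to\pi\|F\|$. ∎

**Proposition 4.5.** *Fix $L>0$. For large $M$, every joint eigenvalue with $E-E_*\le LM^{-3}$ is one of those in Proposition 4.3, with $\|F\|$ bounded in terms of $L$.*

*Proof.* Let $A=t(iy)t(-iy)$.

*Step 1: $A\in\mathcal X$.* The polynomial $A^*-A=2[b^*-s]_+$ has nonnegative coefficients, which vanish for $j<M/4$. By (3.3),
$$\int_0^\infty\frac{A^*-A}{\lambda^M}\,\frac{dy}{y^2}\le CM^{-3}.\tag{4.7}$$
Keep one monomial and integrate over $[y_j(1-1/M),y_j]$. Lemma 4.1(c) gives $cM^{-5/2}(A_j^*-A_j)/p_j\le CM^{-3}$. Thus $A\in\mathcal X$. Attach $a,B,b$ to it by (3.2).

*Step 2: $t=a$.* By Lemma 4.1(d) and Proposition 4.2, the top monomial of $A$ is at least $cA$ at $y=M^{3/2}$. So its zeros have modulus at most $CM^{3/2}$. Since $A$ has positive coefficients and degree $O(M)$, it has no zero within an angle $c/M$ of the real axis. The same holds for the nonzero zeros of $B$. Therefore all nonzero zeros $r$ of $a$ and $b$ satisfy
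$$|r|\le CM^{3/2},\qquad|\operatorname{Re}r|\ge c|r|/M.\tag{4.8}$$
A zero $r$ of $t$ in the right half-plane would give $a_1-t_1\ge2\operatorname{Re}(1/r)\ge cM^{-5/2}$. This contradicts (3.3), so $t=a$.

*Step 3: $v=1$.* By (4.7) there is $y_0\in[M,2M]$ at which $A^*-A\le CM^{-2}\lambda^M$. On this interval $Y_1,Y_2\ge c$. Also $|s(y_0)s(-y_0)|\le9(y_0\mu)^M$, so one of $s(\pm y_0)$ is $\lambda^MO(M^{-\infty})$. After replacing $s(y)$ by $s(-y)$ if necessary, we obtain
$$s(y_0)\ge(1-CM^{-2})\,b^*(y_0).\tag{4.9}$$
If $v=-1$, then $s(iy)s(-iy)\le q$. We have $B^*\ge q$ everywhere and $B^*\ge(1+c)q$ on $[M,2M]$. Then (3.1) gives $|s(y_0)|\le e^{-c}b^*(y_0)$, contradicting (4.9). Hence $v=1$ and $s(iy)s(-iy)=B$.

*Step 4: the reflected zeros.* We have $s=\pm b\prod(y-r)/(y+\bar r)$, with the product over the zeros of $s$ in $\operatorname{Re}r>0$. By (4.9),
$$\sum_r\frac{y_0\operatorname{Re}r}{|y_0+r|^2}\le CM^{-2}.$$
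By (4.8), a zero with $|r|\ge M$ would contribute at least $cM^{-3/2}$. So all $|r|<M$ and $\operatorname{Re}r\le C/M$. Using (4.8) again, we get $|r|\le C$.

Let $C/M\le\rho\le C$, and let $\xi$ be the random integer with generating function $B(\rho z)/B(\rho)$. On this range $B(\rho)\ge c(\rho\mu)^M$, while $B\le9(y\mu)^M$ everywhere. The second derivative of $\log(y\mu)$ with respect to $\log y$ is $O(y)$. Hence, for a suitable number $\xi_0$,
$$\mathbb E\,e^{x(\xi-\xi_0)}\le Ce^{CM\rho x^2},\qquad|x|\le1.$$
Taking $x=\pm(M\rho)^{-1/2}$ gives $\mathbb E(\xi-\xi_0)^2\le CM\rho$. So $B(\rho e^{i\vartheta})=B(\rho)\,\mathbb Ee^{i\vartheta\xi}$ does not vanish for $|\vartheta|<c(M\rho)^{-1/2}$.

A reflected zero of modulus $\rho$ therefore has $\operatorname{Re}r\ge c\sqrt{\rho/M}$. Together with $\operatorname{Re}r\le C/M$, this forces $|r|\le C/M$. Thus the reflected zeros are among the $r_n$ with $n\le C$. The sign is fixed by (4.9), so $s=bR_F$ and $A=\Psi_F(A)$. ∎

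**Theorem 4.6.** *Fix an integer $K\ge0$. For large $M$, the eigenvalues of the uniform chain below $E_*+\kappa(K+\frac12)M^{-3}$, counted with multiplicity, are the numbers*
$$E_F=E_*+\frac{21\pi^4}{40M^3}\big(\|F\|+o(1)\big),\qquad F\subset\mathcal N,\quad\|F\|\le K.$$
*Each is repeated $2^{\lceil M/2\rceil-1}$ times if $3\mid M$, and $2^{\lceil M/2\rceil}$ times otherwise. In particular, the gap between the two lowest distinct eigenvalues is asymptotic to*
$$\frac{21\pi^4}{40M^3}\quad(M\text{ even}),\qquad\frac{21\pi^4}{20M^3}\quad(M\text{ odd}).$$

*Proof.* Combine Propositions 4.3–4.5. The solutions of Proposition 4.3 are pairwise distinct. Indeed, the zeros of $s$ determine $F$, and $s(M)\asymp\lambda^M$ while $s(-M)$ is negligible by (4.3). By Theorem 2.2, each $F$ accounts for dimension $2\cdot2^{M-G-1}$, which is the stated number. ∎

When $3\mid M$, the operators $C_r=\prod_{j\equiv r\bmod3}h_j$, $r=0,1,2$, commute with every $h_j$, and $T_d=C_0+C_1+C_2$.

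**Theorem 4.7.** *Let $3\mid M$. On the sectors where the eigenvalues of $C_0,C_1,C_2$ are not all equal, $H\ge E_*+M^{-7/5-o(1)}$.*

*Proof.* Take a joint eigenvalue in such a sector. Put $A=t(iy)t(-iy)$ and $B=s(iy)s(-iy)$, and let
$$u_1=\log(A^*/A)\ge0,\qquad u_2=\log(B^*/B)\ge0 .$$
Here $A_d=1$, while $A_d^*\ge p_d=3$. So $u_1\ge c$ on $[M^{3/2},2M^{3/2}]$.

Fix a small $\theta$ and put $\chi=1/\varphi-\theta$ and $J=[M^{1+\theta},M^{3/2-\theta}]$. On $J$, equations (2.4), (3.1) and (4.3) give
$$u_i\ge\log\frac{1+Y_i}{1+Y_ie^{-\mathcal Pu_{3-i}}}-O(M^{-\infty})\ge\chi\min(\mathcal Pu_{3-i},c_\theta)-O(M^{-\infty}).$$
The second inequality holds for a small constant $c_\theta$, because $Y_i/(1+Y_i)\to1/\varphi$. Hence $u=\min(u_1,u_2,c_\theta)$ satisfies $u\ge\chi\mathcal Pu-O(M^{-\infty})$ on $J$.

Write $J=[x_0,x_1]$ in the variable $x=\log y$, and fix a large $K$. Applying the inequality for $u_2$, and then for $u_1$, gives $u\ge cM^{-\theta}$ on $[x_1-K,x_1]$.

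Let $\mathcal P_K$ be $\mathcal P$ with its kernel cut off to $[-K,K]$. Choose $\zeta>0$ such that $\chi\mathcal P_K$ fixes $e^{\pm\zeta x}$. Since $1/\varphi=2\cos(2\pi/5)$, we have $\zeta\to4/5$ as $K\to\infty$ and $\theta\to0$. The operator $\chi\mathcal P_K$ is positive, with norm less than $\frac12$. The maximum principle on $[x_0,x_1-K]$ yields
$$u(x)\ge cM^{-\theta}\,\frac{\sinh\zeta(x-x_0)}{\sinh\zeta(x_1-x_0)}-O(M^{-\infty}).$$
Restricting the integral in (3.3) to $x\in[x_0+1,x_0+2]$ gives $E-E_*\ge cM^{-1-2\theta-\zeta/2}$. Since $\theta$ and $K$ are arbitrary, the theorem follows. ∎

## 5 Conclusion

The lowest levels of the periodic chain come from reflecting the smallest zeros of the second eigenvalue polynomial $s$. They form the Fock space of a chiral Majorana fermion, with half-integer modes for even $M$ and nonzero integer modes for odd $M$. The energy is linear in the mode number, although the gap is cubic in $1/M$. The sectors of Theorem 4.7 lie far above both this scale and the gap $M^{-3/2}$ of the open chain.

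Two questions remain. We expect the exponent $7/5$ to be sharp, but we have proved only the lower bound. Also, preliminary results reported in [14] suggest a cubic gap for the multispin chains as well. We have not extended the monotonicity argument to those models.

## A Completeness of the functional equations

Let $\mathcal R$ be the $\mathbb C[w]$-algebra generated by $t_1,\dots,t_d$, $s_{k_0},\dots,s_{k_1}$ and $v$, subject to (2.4) and $v^2=1$. Give $t_k$ and $s_k$ the degree $3M^2-k^2$, and $v$ the degree $1$. The leading monomials of the relations are then the squares of the generators. So the relations form a Gröbner basis, and $\mathcal R$ is free of rank $2^{G+1}$.

It suffices to prove that, for every polynomial $f$,
$$\operatorname{Tr}f(T,S,V)=2^{M-G-1}\operatorname{Tr}_{\mathcal R}f.\tag{A.1}$$
Both sides are polynomials in $w$, so we only need an open set of real couplings.

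Number the sites $0,\dots,M-1$ and take $w_j=\rho^{e_j}$ with $\rho$ large, where
$$e_{3i+1}=-2^{2M-i},\qquad e_{3i}=2^{M-i},\qquad e_{3i+2}=0.$$
Weights of patterns are then compared lexicographically, and each class has a unique heaviest pattern:

- In class $(1,k)$, its $3$'s occupy $\{0,3,\dots,3k-3\}$.
- In class $(2,k)$, put $l=2k-M$. The sites not carrying a $3$ form the set $\Omega_l$ that starts with $1,4,\dots,1+3l$ and continues around the ring in steps of $2$.

As $\rho\to\infty$, the normalized operators $T_k$ ($k\ge1$), $S_k$ and $V$ tend to $G+1$ commuting Pauli strings. The spins flipped by these strings are the sets of $3$'s above and, for $V$, all the sites.

These sets are independent over $\mathbb F_2$. To see this, we may use the sets $\Omega_l$ in place of their complements. Site $2$ then belongs only to the full set. The site $\max(1,3l-2)$ belongs to $\Omega_l$, to no $\Omega_{l'}$ with $l'<l$, and to no set $\{0,3,\dots,3k-3\}$. The remaining sets are strictly nested.

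Hence all $2^{G+1}$ sign patterns occur, each with multiplicity $2^{M-G-1}$. For large $\rho$ and nearby couplings we get at least $2^{G+1}$ distinct joint eigenvalues. They exhaust the solutions of (2.4), and (A.1) follows. ∎

## B Proof of Lemma 4.1

(a) The functions $\lambda$ and $\mu$ continue analytically to $\operatorname{Re}y>0$, without zeros and with polynomial growth. So Poisson's formula applies to their logarithms.

For $\xi=\tau+\tau^3>0$, the roots of $z^3-z=i\xi$ are $-i\tau$, $\mu(i\xi)$ and $-\overline{\mu(i\xi)}$. Their product gives $|\mu(i\xi)|^2=1+\tau^2=\lambda(\xi)$. This is the first identity.

The equation $z^3-z^2=-\xi^2$ has the root $-\xi/\mu(\xi)$. Its other two roots have product $\xi\mu(\xi)$, and $\lambda(i\xi)$ is one of them. For $\xi>\xi_c=2/(3\sqrt3)$ they are complex conjugate. For $\xi<\xi_c$ they are positive, $\lambda(i\xi)=\lambda_+>\lambda_-$. Hence the second identity holds with
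$$m=\mathcal P\ell,\qquad \ell=\mathbf 1_{\xi<\xi_c}\log(\lambda_+/\lambda_-).$$
Putting $\lambda_\pm=1-\tau^2$ and $\xi=\tau-\tau^3$, we find
$$\int_0^\infty\ell\,d\xi=\int_0^1\log(1-\tau^2)\,d(\tau-\tau^3)=\tfrac23 .$$
Thus $ym\to m_0$. Since $\ell\sim\log(1/\xi)$ at $0$, we have $m\ge c\log(1+1/y)$. This gives the bound on $e^{-Mm}$.

(b) The other roots satisfy $|\lambda_i/\lambda|^2=1-1/\lambda$ and $|\mu_i/\mu|^2\le\max(\mu^{-2},1-\mu^{-2})$. This gives the upper bounds and the estimates on the stated ranges. For $y\ge cM^{3/2}$, use $p\ge y^{2d}$ and $q\ge y^{2k_1}$. For $y\le C/M$, use $q\ge y^{2k_0}$. Finally, both $\log(\mu^2/\lambda)$ and $\log(\lambda^2/(y\mu))$ equal $\frac13y^{-2/3}+O(y^{-4/3})$ at infinity.

(c) Counting words gives
$$p_j=\frac M{M-2j}\binom{M-2j}j,\qquad q_k=\frac M{M-k}\binom{M-k}{2M-3k}.$$
Moreover $y^{2j}\lambda^{-M}=(1-1/\lambda)^j(1/\lambda)^{M-3j}$. For $3j<M$, choose $y_j$ with $\lambda(y_j)=(M-2j)/(M-3j)\in[2,M]$. Then $p_jy_j^{2j}\lambda^{-M}$ is at least a binomial probability at its mean. By Stirling's formula this is at least $c(M-3j)^{-1/2}\ge c(\lambda/M)^{1/2}$, and $\lambda^{1/2}\asymp y_j^{1/3}$. For $3j=M$, take $\lambda(y_j)=M$.

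(d) We have $p_d\asymp M^{M-3d}$ and $q_{k_1}\asymp M^{2M-3k_1}$. At $y=M^{3/2}$, $\lambda^M\asymp M^M$ and $(y\mu)^M\asymp M^{2M}$. ∎

## C The limiting equations

System (4.1) is the ultraviolet limit of the thermodynamic Bethe ansatz for the tricritical Ising model [13]. We use the standard dilogarithm argument [9, 13].

Primes denote derivatives with respect to $x=\log\varepsilon$. As $x\to+\infty$, $\mathcal Y_1$ decays like $e^{-\varepsilon}$ and $\mathcal Y_2\to1$. As $x\to-\infty$, both tend to $\varphi$, by the uniqueness argument of Proposition 4.2.

Differentiating (4.1) shows that the bounded functions $f_1=-(\log\mathcal Y_2)'$ and $f_2=-(\log\mathcal Y_1)'-\varepsilon$ solve (4.6). Since $\mathcal P\omega=\omega/\sqrt2$, this is the only solution of size $O(\omega)$. It is nonnegative by the Neumann series. Thus the $L_i$ are monotone and $n_1(f_2+\varepsilon)=-L_1'$. Integration by parts gives
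$$\int_0^\infty n_1(f_2+\varepsilon)\,d\varepsilon=\int_0^\infty L_1\,d\varepsilon .$$

Now consider
$$\Sigma=\sum_{i=1,2}\int_{\mathbb R}\big((\log\mathcal Y_i)'L_i-L_i'\log\mathcal Y_i\big)\,dx .$$
When (4.1) is inserted, the terms containing $\mathcal P$ cancel because its kernel is even. This leaves $\Sigma=-2\int L_1\,d\varepsilon$.

On the other hand, the $i$-th integrand is the derivative of $2\mathcal L(n_i)$, where $\mathcal L$ is the Rogers dilogarithm. With $\mathcal L(1/2)=\pi^2/12$ and $\mathcal L(1/\varphi)=\pi^2/10$, we conclude that
$$\int_0^\infty L_1\,d\varepsilon=2\mathcal L(1/\varphi)-\mathcal L(1/2)=\frac{7\pi^2}{60}.\qquad∎$$

## References

1. Alcaraz F.C., Pimenta R.A., Integrable quantum spin chains with free fermionic and parafermionic spectrum, arXiv:2010.01116.
2. Asner B.A., On the total nonnegativity of the Hurwitz matrix, *SIAM J. Appl. Math.* **18** (1970), 407–414.
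3. Boos H.E., Mangazeev V.V., Bethe ansatz for the three-layer Zamolodchikov model, arXiv:solv-int/9903010.
4. Chapman A., Elman S.J., Mann R.L., A unified graph-theoretic framework for free-fermion solvability, arXiv:2305.15625.
5. Elman S.J., Chapman A., Flammia S.T., Free fermions behind the disguise, *Comm. Math. Phys.* **388** (2021), 969–1003.
6. Fendley P., Free fermions in disguise, *J. Phys. A* **52** (2019), 335002, arXiv:1901.08078.
7. Goncharov A.B., Kenyon R., Dimers and cluster integrable systems, *Ann. Sci. Éc. Norm. Supér.* **46** (2013), 747–813.
8. Kemperman J.H.B., A Hurwitz matrix is totally positive, *SIAM J. Math. Anal.* **13** (1982), 331–341.
9. Klümper A., Pearce P.A., Conformal weights of RSOS lattice models and their fusion hierarchies, *Physica A* **183** (1992), 304–350.
10. Li Y., Liu D.C., Batchelor M.T., Exact matching-polynomial solution of the periodic Baxter–Fendley $Z_N$ clock chain, arXiv:2608.18633.
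11. Sergeev S., Lattice system of interacting spins in the thermodynamical limit, arXiv:nlin/0506022.
12. Thompson A.C., On certain contraction mappings in a partially ordered vector space, *Proc. Amer. Math. Soc.* **14** (1963), 438–443.
13. Zamolodchikov Al.B., Thermodynamic Bethe ansatz for RSOS scattering theories, *Nuclear Phys. B* **358** (1991), 497–523.
14. Zheng M., Pozsgay B., Chen S., Exact solutions of hidden free fermion models, arXiv:2609.14134.
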